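\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bG}{\overline G}
\newcommand{\bK}{\overline K}
\newcommand{\bX}{\overline X}
\newcommand{\bGa}{\overline\Gamma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
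\DeclareMathOperator{\sgn}{sgn}

\title[Cocycles of polynomial growth]{Group cocycles of polynomial growth\\ on Lie groups and on their cocompact lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected Lie group and let $\bG$ be the largest quotient of $G$ with the Rapid Decay property. We prove that a continuous cohomology class of $G$ has a representative of polynomial growth if and only if it is pulled back from $\bG$, and that all the remaining classes grow exponentially. We establish the corresponding dichotomy for every cocompact lattice in $G$. We then define the weight of a class and show that it bounds the degree of growth from below, with equality if $G$ is amenable. In particular, a connected unimodular Lie group has the Rapid Decay property exactly when all of its cohomology has polynomial growth, and a nonzero cohomology class of a virtually polycyclic group grows either like an integral power of the radius or exponentially. Our main tool is the van Est map, computed with cut-off functions that are almost invariant under the exponential radical.
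\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a compactly generated Lie group, possibly discrete. Let $|\cdot|$ be a word length on $G$, or a Riemannian length if $G$ is connected, with closed balls $B_r$. Let $H^*_c(G)$ be the continuous cohomology of $G$ with real coefficients. The growth of a homogeneous cocycle $\varphi:G^{k+1}\to\RR$ is measured by
\[
F_\varphi(r):=\sup\{|\varphi(g_0,\dots,g_k)| : g_0,\dots,g_k\in B_r\}.
\]
We shall say that a class $\alpha\in H^k_c(G)$
\begin{itemize}
\item is \emph{polynomial} if $F_\varphi(r)=O(r^d)$ for some $d$ and some $\varphi\in\alpha$;
\item has \emph{exact degree} $d$ if $F_\varphi(r)=O(r^d)$ for some $\varphi\in\alpha$, while every $\varphi\in\alpha$ satisfies $\liminf_{r\to\infty}F_\varphi(r)/r^d>0$;
\item is \emph{exponential} if there are $\epsilon,C>0$ such that $F_\varphi(r)=O(e^{Cr})$ for some $\varphi\in\alpha$, while every $\varphi\in\alpha$ satisfies $F_\varphi(r)\geq e^{\epsilon r}$ for all large $r$.
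\end{itemize}
None of these notions depends on the choice of length.

Polynomial classes are the ones that occur in the method of Connes and Moscovici \cite{CM}. To pair $\alpha$ with a $C^*$-index class, this method asks for two things: the group should have the Rapid Decay (RD) property and $\alpha$ should be polynomial. The same two hypotheses appear in the higher index theorems of Piazza and Posthuma for proper actions of Lie groups \cite{PP1,PP2}. For connected Lie groups the first hypothesis is completely understood, thanks to Chatterji, Pittet and Saloff-Coste \cite{CPS}. For the second one there are sufficient conditions and there are counterexamples, but we know of no characterization.

\medskip
{\it Our purpose is to determine which classes are polynomial, for every connected Lie group and for each of its cocompact lattices.}

\medskip
To state the answer, let $G$ be connected, with Lie algebra $\fg$, and let $\fr$ be the solvable radical of $\fg$. Call $\zeta\in\fr$ \emph{contracted} if $\Ad_g^n\zeta\to0$ as $n\to+\infty$ for some $g\in G$. The contracted vectors span an ideal. The closure $E$ of the corresponding subgroup is the \emph{exponential radical} of $G$, and
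\[
\pi:G\longrightarrow\bG:=G/E
\]
is the largest quotient of $G$ with the RD property.

\begin{theorem}\label{intro:main}
Let $G$ be a connected Lie group.
\begin{enumerate}
\item The classes in the image of $\pi^*:H^*_c(\bG)\to H^*_c(G)$ are polynomial. All other classes in $H^k_c(G)$ are exponential.
\item Let $\Gamma\subset G$ be a cocompact lattice and let $\bGa$ be the closure of $\pi(\Gamma)$ in $\bG$. The classes in the image of $\pi^*:H^*_c(\bGa)\to H^*(\Gamma)$ are polynomial. All other classes in $H^k(\Gamma)$ are exponential.
\end{enumerate}
\end{theorem}

We also study the degree of growth. The lower central series of a nilpotent group attached to $\bG$ induces a filtration of $\fg$. Through this filtration every nonzero polynomial class receives an integer \emph{weight} $w(\alpha)\geq0$, computed by finite dimensional linear algebra; see Definition \ref{def:weight}. Let $Y$ be the symmetric space of the noncompact part of a Levi factor of $G$.

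\begin{theorem}\label{intro:degree}
Let $G$ be a connected Lie group and let $\alpha\in H^k_c(G)$ be nonzero and polynomial. Then every $\varphi\in\alpha$ satisfies $\liminf_{r\to\infty}F_\varphi(r)/r^{w(\alpha)}>0$, and some $\varphi\in\alpha$ satisfies
\[
F_\varphi(r)=O\big(r^{w(\alpha)+\min(k,\dim Y)}\big).
\]
In particular, if $G$ is amenable then $\alpha$ has exact degree $w(\alpha)$.
\end{theorem}

We do not determine the exact degree when $G$ is not amenable. For a semisimple group with finite center all weights are zero, and equality of degree and weight is Dupont's boundedness question \cite{Dupont}, which we do not address.

Let us place these theorems among earlier results. All classes are polynomial when $G$ is semisimple with finite center \cite{Dupont}, more generally when the quotient of $G$ by a maximal compact subgroup is nonpositively curved \cite{PP1}, and for discrete groups with a combing of polynomial length \cite{Meyer,Ogle}. The existence of polynomial contractions for groups with the RD property belongs to Varopoulos' geometric classification of Lie groups \cite{Var2}; we need a sharper, anisotropic version, which we prove directly. In the negative direction, a class of degree two cannot be polynomial if the associated central extension has exponentially distorted center. Examples of non-polynomial classes can be found in \cite{JOR}, and the distortion of central subgroups is used in \cite{CMPS} to decide when integral Borel classes are bounded. The exponential radical and its distortion were studied by Guivarc'h, Osin and Cornulier \cite{Gui80,Osin,Cor}. What we add are lower bounds, valid for each individual class in each degree, which turn the sufficient conditions into a characterization.

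We single out two consequences. The first one says that for unimodular groups the two hypotheses of the Connes--Moscovici method are equivalent.

\begin{corollary}\label{intro:rd}
A connected unimodular Lie group $G$ has the RD property if and only if every class in $H^*_c(G)$ is polynomial. If $\Gamma\subset G$ is a cocompact lattice, this happens if and only if every class in $H^*(\Gamma)$ is polynomial.
\end{corollary}

\begin{corollary}\label{intro:polycyclic}
A nonzero real cohomology class of a virtually polycyclic group either has exact degree $d$ for some integer $d$, or is exponential.
\end{corollary}

For the lower bounds we use the expression of the van Est map in terms of a cut-off function, as in \cite{PPT,PP2}. The class of the resulting differential form is independent of the cut-off function, whereas its size is not. We spread the cut-off function over a F\o lner set of $E$ of scale $T$, in the manner of the averaging arguments of bounded cohomology \cite{Gromov}. Such a set fits into a ball of $G$ of radius $C\log T$. This produces invariant forms $\omega_T$, all representing $[\varphi]$, with
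\[
\|\iota_\zeta\omega_T\|\leq C\,\frac{F_\varphi(C\log T)}{T}\,\|\zeta\|\qquad\text{for $\zeta$ tangent to $E$.}
\]
Unless $\varphi$ grows exponentially the right hand side becomes arbitrarily small, and this forces the class to descend to $\bG$. A finer choice of cut-off function detects the weight.

\medskip
\noindent{\bf Here is the plan of the paper.} Section \ref{sect:vanest} recalls the van Est map and its inverse. Section \ref{sect:radical} is about the exponential radical and its almost invariant measures. In Section \ref{sect:weights} we describe the geometry of $\bG$ and define the weight. The upper bounds are proved in Section \ref{sect:upper} and the lower bounds in Section \ref{sect:lower}. Lattices are treated in Section \ref{sect:lattices}, and Section \ref{sect:applications} contains the corollaries and some examples. Two standard tools are recorded in the Appendix, in the form in which we use them.

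\section{Cut-off functions and the van Est map}\label{sect:vanest}

\subsection{Three resolutions}
Let $G$ be a connected Lie group, $K$ a maximal compact subgroup with Lie algebra $\fk$, and $X=G/K$, with base point $o$. We fix a Riemannian metric on $G$ which is left $G$-invariant and right $K$-invariant, and we give quotients of $G$ the quotient metric. The letter $C$ denotes a positive constant which may change from line to line. Note that $\|\Ad_g\|\leq e^{C|g|}$. We recall that the image of $K$ in the quotient of $G$ by a closed connected normal subgroup is again maximal compact \cite[Ch.~XV]{Hoch}.

Let $C^k(G)$ be the space of continuous functions on $G^{k+1}$, with the homogeneous differential $\partial$ and the diagonal left action. If $H\subset G$ is a closed subgroup, then $C^\bullet(H)$, $C^\bullet(G)$ and $\Omega^\bullet(X)$ are strong resolutions of $\RR$ by relatively injective continuous $H$-modules; see \cite{HM} and \cite[Ch.~III]{Guich}. For the first two complexes this holds also when $G$ is disconnected. Consequently the $H$-invariants of each complex compute $H^*_c(H)$, and \emph{any} continuous equivariant chain map between two of them which is the identity on constants induces the canonical identification.

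For $\omega\in\Omega^k(X)$, $g\in G$ and $\xi_i\in\fg$ we write $\omega_g(\xi_1,\dots,\xi_k)$ for the value of $\omega$ on the vectors $\frac{d}{dt}\big|_0\,g\exp(t\xi_i)o$. For a $G$-invariant form this is independent of $g$, and $\Omega^k(X)^G=(\Lambda^k(\fg/\fk)^*)^K$ is finite dimensional.

\subsection{From cocycles to forms}
All our measures have compact support, and $\|\nu\|$ is the total variation of $\nu$. If $\nu$ is a smooth density on a closed subgroup and $\xi$ is tangent to this subgroup, we set $\xi\nu:=\frac{d}{dt}\big|_0\,\delta_{\exp t\xi}*\nu$. For any other measure $\nu'$ we have
\begin{equation}\label{rules}
\xi(\nu*\nu')=(\xi\nu)*\nu',\qquad
\xi(\nu'*\nu)=\int\delta_g*\big((\Ad_g^{-1}\xi)\nu\big)\,\nu'(dg),
\end{equation}
the second formula being valid whenever its right hand side is defined.

A \emph{cut-off measure} is a smooth probability density $\mu$ on $G$ which is left $K$-invariant. For $x=go$ we put $\mu_x=\delta_g*\mu$. With $d$ the differential in the variable $x$, we define
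\[
V_\mu(\varphi):=\int_{G^{k+1}}\varphi(g_0,\dots,g_k)\,\mu_x(dg_0)\,d\mu_x(dg_1)\wedge\dots\wedge d\mu_x(dg_k)\ \in\Omega^k(X).
\]
This is the formula of \cite{PPT,PP2}, written for the cut-off function $\chi$ on $X$ with $\mu_x=\chi(g^{-1}x)\,dg$. Explicitly,
\begin{equation}\label{vanest}
V_\mu(\varphi)_g(\xi_1,\dots,\xi_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\int\varphi(gg_0,\dots,gg_k)\,\mu(dg_0)\prod_{i=1}^k(\xi_{\sigma(i)}\mu)(dg_i).
\end{equation}

\begin{lemma}\label{lem:vanest}
For every cut-off measure $\mu$, the map $V_\mu$ is a continuous equivariant chain map which is the identity on constants. If $\varphi$ is a $G$-invariant cocycle and $\supp\mu\subset B_r$, then $V_\mu(\varphi)$ represents $[\varphi]$ and
\[
|V_\mu(\varphi)(\xi_1,\dots,\xi_k)|\leq k!\,F_\varphi(r)\prod_{i=1}^k\|\xi_i\mu\|.
\]
\end{lemma}

\begin{proof}
The total mass of $\mu_x$ is one, so that of $d\mu_x$ is zero. Hence only the term omitting $g_0$ survives in $V_\mu(\partial\varphi)$, and it equals $dV_\mu(\varphi)$. Everything else can be read from \eqref{vanest}.
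\end{proof}

\subsection{From forms to cocycles}
A \emph{contraction} of $X$ is a smooth map $\kappa:[0,1]\times X\to X$ with $\kappa_0\equiv o$ and $\kappa_1=\mathrm{id}$. It determines smooth cubes $\sigma(g_0,\dots,g_k):[0,1]^k\to X$, by $\sigma(g_0)=g_0o$ and
\begin{equation}\label{cubes}
\sigma(g_0,\dots,g_k)(t_1,\dots,t_k)=g_0\,\kappa_{t_1}\big(g_0^{-1}\sigma(g_1,\dots,g_k)(t_2,\dots,t_k)\big).
\end{equation}
On the face $t_i=1$ the vertex $g_{i-1}$ is omitted. The face $t_i=0$ is $\sigma(g_0,\dots,g_{i-1})$, which is degenerate unless $i=k$. By Stokes' theorem,
\[
I_\kappa(\omega)(g_0,\dots,g_k):=\int_{[0,1]^k}\sigma(g_0,\dots,g_k)^*\omega
\]
is therefore a continuous equivariant chain map $\Omega^\bullet(X)\to C^\bullet(G)$. It is the identity on constants and takes values in smooth cochains. Thus, if $\omega$ is closed and invariant under a closed subgroup $H$, the restriction of $I_\kappa(\omega)$ to $H^{k+1}$ represents $[\omega]\in H^k_c(H)$.

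\section{The exponential radical}\label{sect:radical}

\subsection{The largest quotient with Rapid Decay}
Let $\fe_0$ be the linear span of the contracted vectors in $\fr$. It is $\Ad(G)$-invariant, hence an ideal. Since $G$ acts trivially on $\fr/[\fg,\fr]$, it is contained in the nilpotent ideal $[\fg,\fr]$. So $E$ is a closed connected normal subgroup of the nilradical $R$ of $G$. We denote its Lie algebra by $\fe$. If $Z$ is the maximal torus of $R$, with Lie algebra $\mathfrak z$, then $R/Z$ is simply connected and nilpotent, so its analytic subgroups are closed. Therefore
\begin{equation}\label{closure}
\fe_0\subset\fe\subset\fe_0+\mathfrak z.
\end{equation}
For $g\in G$ write $\fr=\fr_-\oplus\fr_0\oplus\fr_+$, according to whether the eigenvalues of $\Ad_g$ have modulus less than, equal to or greater than one. The vectors contracted by $g^{\pm1}$ are those of $\fr_\mp$. This decomposition is compatible with quotients. In particular, if $A\subset E$ is closed, connected and normal in $G$, the exponential radical of $G/A$ is $E/A$.

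\begin{lemma}\label{lem:structure}
The Lie algebra of $\bG$ is a direct sum of ideals $\fs\oplus\fq$, where $\fs$ is semisimple without compact factors and all eigenvalues of $\Ad(\bG)$ on $\fq$ have modulus one.
\end{lemma}

\begin{proof}
Since $\fr_\pm\subset\fe$, all eigenvalues of $\Ad(G)$ on $\fr/\fe$ have modulus one. A noncompact simple Lie algebra has, in any nontrivial representation, an element with a nonzero real eigenvalue. Hence the sum $\fs$ of the noncompact simple ideals of a Levi factor acts trivially on $\fr/\fe$. Take for $\fq$ the sum of $\fr/\fe$ and of the compact simple ideals of the Levi factor.
\end{proof}

By \cite{CPS}, a connected Lie group has the RD property if and only if its Lie algebra is as in the lemma. Such a Lie algebra has no nonzero contracted vector. So $G$ has the RD property if and only if $E$ is trivial, and every quotient of $G$ with this property is a quotient of $\bG$.

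We put $\bK=\pi(K)$ and $\bX=\bG/\bK$, and write $p:X\to\bX$ for the projection. From \eqref{vanest} we get $V_\mu(\pi^*\varphi)=p^*V_{\pi_*\mu}(\varphi)$, so $\pi^*$ corresponds to the pull-back of forms. Since $T_o\bX=\fg/(\fk+\fe)$, we obtain:

\begin{lemma}\label{lem:image}
A class in $H^k_c(G)$ lies in the image of $\pi^*$ if and only if it is represented by a closed invariant form $\omega$ with $\iota_\zeta\omega=0$ for all $\zeta\in\fe$.
\end{lemma}

\subsection{Distortion}
The following lemma is known \cite{Gui80,Osin,Cor}. With our definition of $E$ its proof is short.

\begin{lemma}\label{lem:distortion}
For $x\in\fe$ we have $|\exp x|\leq C\log(2+\|x\|)$.
\end{lemma}

\begin{proof}
If $g$ contracts $\zeta$, then $\Ad_g^n\zeta$ tends to zero exponentially fast. Writing $\exp(t\zeta)=g^{-n}\exp(t\Ad_g^n\zeta)g^n$ with $n$ of the order of $\log(2+|t|)$, we see that $|\exp t\zeta|\leq C\log(2+|t|)$. The same bound is obvious for $\zeta\in\mathfrak z$. By \eqref{closure} it holds for all vectors $\zeta_i$ in some basis of $\fe$.

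Let $\fe^j$ be the lower central series of $\fe$. For each $j$ choose brackets $\zeta_I=[\zeta_{i_1},[\zeta_{i_2},\dots]]$ of length $j$ which give a basis of $\fe^j/\fe^{j+1}$. In the universal cover of $E$ consider the corresponding group commutators $\gamma_I(t)=[\exp t\zeta_{i_1},[\exp\zeta_{i_2},\dots]]$. The logarithm of $\gamma_I(t)$ is polynomial in $t$ and congruent to $t\zeta_I$ modulo $\fe^{j+1}$. Solving successively for $j=1,2,\dots$ we can write $\exp x=\prod_I\gamma_I(t_I)$, where the $t_I$ are polynomials in $x$. The image in $G$ of each factor has length at most $C\log(2+|t_I|)$.
\end{proof}

In the opposite direction, a closed connected subgroup $A$ of a connected Lie group is at most exponentially distorted \cite{Var1}. That is, its intrinsic Riemannian length satisfies
\begin{equation}\label{varopoulos}
|u|_A\leq Ce^{C|u|},\qquad u\in A.
\end{equation}

\subsection{Almost invariant measures}
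Apply Lemma \ref{lem:dilations} to the universal cover of $E$, and let $\theta_T$, for $T\geq2$, be the image in $E$ of the probability measure $\eta_T$ defined there. By that lemma and Lemma \ref{lem:distortion},
\begin{equation}\label{theta}
\supp\theta_T\subset B_{C\log T},\qquad \|\zeta\theta_T\|\leq C\|\zeta\|/T\quad(\zeta\in\fe).
\end{equation}
Integrating along a path in $E$ gives
\begin{equation}\label{folner}
\|\delta_u*\theta_T-\theta_T\|\leq C|u|_E/T\qquad(u\in E).
\end{equation}
We fix once and for all a cut-off measure $\nu$ on $G$.

\begin{proposition}\label{prop:cutoff}
The cut-off measure $\nu_T:=\nu*\theta_T$ is supported in $B_{C_0\log T}$, with $C_0$ independent of $T\geq 2$. For every $P$ in the enveloping algebra of $\fg$ and every $\zeta\in\fe$,
\[
\|P\nu_T\|\leq C_P,\qquad\|P\zeta\nu_T\|\leq C_P\|\zeta\|/T.
\]
\end{proposition}

\begin{proof}
The support is controlled by \eqref{theta}, and $P\nu_T=(P\nu)*\theta_T$. As $\fe$ is an ideal we can write $\Ad_g^{-1}\zeta=\sum a_i(g)\zeta_i$ in a basis of $\fe$, with smooth coefficients. Then \eqref{rules} gives $P\zeta\nu_T=\sum P(a_i\nu)*(\zeta_i\theta_T)$, and \eqref{theta} applies.
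\end{proof}

\section{Geometric preliminaries and the weight of a class}\label{sect:weights}

\subsection{The space $\bX$}
Choose a Cartan decomposition $\fs=\fk_{\fs}\oplus\fp$ preserved by $\bK$, and give $\fs$ the associated inner product. The group $\bG$ acts transitively on the symmetric space $Y$ of $\fs$. Let $L\supset\bK$ be the stabilizer of the base point. It is connected, it has Lie algebra $\fl=\fk_\fs\oplus\fq$, and it acts isometrically on $\fk_\fs$ and on $\fp$. The map $(v,l)\mapsto\exp(v)l$ is a diffeomorphism $\fp\times L\to\bG$.

All eigenvalues of $\Ad(L)$ on $\fl$ have modulus one, so $L$ has polynomial volume growth \cite{Gui73,Jenkins}. By the structure theorem for such groups \cite{Losert}, there are a simply connected nilpotent Lie group $N$, a compact group $U$ of automorphisms of $N$, and a proper continuous homomorphism
\[
\rho:L\longrightarrow N\rtimes U
\]
with cocompact image. After a conjugation we may assume $\rho(\bK)\subset U$.

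\begin{lemma}
The affine action of $L$ on $N$ is transitive, and it identifies $N$ with $L/\bK$.
\end{lemma}

\begin{proof}
The stabilizer of $1\in N$ is compact and contains $\bK$, so it equals $\bK$. By Abels' slice theorem \cite{Abels} there is a continuous equivariant map $N\to L/\bK$. Composing it with the orbit map we get an equivariant map $f:N\to N$. The action is isometric and cocompact, so $f$ is at bounded distance from the identity. Then $z\exp(t\log(z^{-1}f(z)))$ is a proper homotopy. Thus $f$ has degree one and is onto.
\end{proof}

Let $\fn=\fn^1\supset\dots\supset\fn^{m+1}=0$, $m\geq1$, be the lower central series of the Lie algebra of $N$. Write $\fn^j=V_j\oplus\fn^{j+1}$, orthogonally for a $U$-invariant inner product, and put $V_0=\fp$. We have obtained a diffeomorphism and a $\bK$-invariant decomposition
\begin{equation}\label{product}
\fp\times N\longrightarrow\bX,\quad(v,z)\mapsto\exp(v)z,\qquad\qquad T_o\bX=V_0\oplus V_1\oplus\dots\oplus V_m.
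\end{equation}
These choices remain fixed from now on. If $G$ is amenable then $V_0=0$.

\subsection{Weights}
For $j\geq0$ let $\fg_j$ be the preimage of $\bigoplus_{i\geq j}V_i$ under $\fg\to T_o\bX$. This is a decreasing $\Ad(K)$-invariant filtration. We have $\fg_0=\fg$, the subspace $\fg_1$ is the preimage of $\fl$, and $\fg_j=\fk+\fe$ for $j>m$. If $G$ is simply connected and nilpotent, we take $N=G$ and recover the lower central series.

\begin{definition}\label{def:weight}
The \emph{weight} of a nonzero form $\omega\in\Omega^k(X)^G$ is the supremum of the sums $j_1+\dots+j_k$ such that $\omega$ does not vanish on $\fg_{j_1}\times\dots\times\fg_{j_k}$. The weight $w(\alpha)$ of a nonzero class $\alpha\in H^k_c(G)$ is the least weight of a closed invariant form representing it.
\end{definition}

A form has finite weight exactly when it is annihilated by $\fe$. By Lemma \ref{lem:image}, $w(\alpha)$ is finite if and only if $\alpha$ lies in the image of $\pi^*$.

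\section{Upper bounds}\label{sect:upper}

\subsection{Polynomial bounds}
For $r\geq1$ let $h_r$ be the $\bG$-invariant Riemannian metric on $\bX$ for which the $V_j$ are orthogonal and the norm of $V_j$ is multiplied by $r^{-\max(j,1)}$. We identify $N$ with $\fn$ through the exponential map and define, in the coordinates \eqref{product}, the contraction
\[
\overline\kappa_t(v,z)=(tv,tz).
\]

\begin{lemma}\label{lem:contraction}
For every $R$ there is $R'$ such that, for all $r\geq1$, the differential of $\overline\kappa$ has $h_r$-norm at most $R'$ at every $(t,x)$ with $d_{h_r}(o,x)\leq R$.
\end{lemma}

\begin{proof}
Let $(\dot v,\dot z)$ be a tangent vector at $(v,z)$, where $z=lo$ with $l\in L$. Its translate by $(\exp(v)l)^{-1}$ is the sum of $l^{-1}\dot z$ and of the image in $T_o\bX$ of $\Ad_l^{-1}(a+b)$, with
\[
a=\frac{\sinh\ad v}{\ad v}\,\dot v\in\fp,\qquad b=\frac{1-\cosh\ad v}{\ad v}\,\dot v\in\fk_\fs.
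\]
Here $\|a\|$ is the length of $\dot v$ in $Y\cong\fp$. The operator $\ad v$ is symmetric and $|1-\cosh t|\leq|\sinh t|$, so $\|b\|\leq\|a\|$. The image of $\Ad_l^{-1}b$ lies in $V_1\oplus\dots\oplus V_m$ and has $h_r$-norm at most $C\|a\|/r$. It follows that $(\bX,h_r)$ is bi-Lipschitz, with constants independent of $r$, to the product of $Y$, with lengths divided by $r$, and of $N$ with the metric $h_r$ of Lemma \ref{lem:dilations}.

The first factor is nonpositively curved. On it the radial contraction is $1$-Lipschitz for each $t$, and its speed is the distance to the base point. For the second factor we use Lemma \ref{lem:dilations}(2).
\end{proof}

\begin{proposition}\label{prop:polynomial}
Let $\omega\in\Omega^k(\bX)$ be bounded for $h_1$, and let $\varphi=I_{\overline\kappa}(\omega)$. Then $F_\varphi(r)=O(r^{km})$. If $\omega$ is $\bG$-invariant and $p^*\omega$ has weight $w$, then $F_\varphi(r)=O(r^{w+\min(k,\dim Y)})$.
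\end{proposition}

\begin{proof}
Let $g_0,\dots,g_k\in\bG$ have length at most $r$. They act isometrically for $h_r$, and $d_{h_r}(o,g_io)\leq C$. By \eqref{cubes}, Lemma \ref{lem:contraction} and induction on $k$, there is $R_k$ independent of $r$ such that, for the metric $h_r$, the cube $\sigma(g_0,\dots,g_k)$ is $R_k$-Lipschitz and stays within distance $R_k$ of $o$. Hence $F_\varphi(r)\leq C\sup\|\omega\|_{h_r}$.

A vector of $V_j$ of $h_r$-length one has $h_1$-length $r^{\max(j,1)}$, which gives the first bound. For the second one, note that $\omega$ can be nonzero on $V_{j_1}\times\dots\times V_{j_k}$ only if $\sum j_i\leq w$ and at most $\min(k,\dim Y)$ of the $j_i$ are zero.
\end{proof}

Since $\pi$ does not increase lengths, this proves that the image of $\pi^*$ consists of polynomial classes. It also proves the upper bound in Theorem \ref{intro:degree}.

\subsection{Exponential bounds}
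On $X$ and on its quotients put $\langle x\rangle=1+d(o,x)$. On a Euclidean vector space put $\langle a\rangle=\log(e+\|a\|)$, on $[0,1]$ put $\langle t\rangle=1$, and on products take the sum. We call a smooth map $f$ \emph{tame} if
\[
\langle f(x)\rangle\leq C\langle x\rangle\quad\text{and}\quad\|d_xf\|\leq e^{C\langle x\rangle}.
\]
A composition of tame maps is tame.

\begin{proposition}\label{prop:exponential}
The space $X$ has a tame contraction $\kappa$. If $\omega\in\Omega^k(X)$ is bounded and $\varphi=I_\kappa(\omega)$, then $F_\varphi(r)=O(e^{Cr})$.
\end{proposition}

\begin{proof}
Given a tame contraction, induction on $k$ shows that a cube with vertices in $B_r$, $r\geq1$, stays within distance $C_kr$ of $o$ and is $e^{C_kr}$-Lipschitz. So the second assertion follows from the first, which we prove by induction on $\dim E$.

If $E$ is trivial we take $\overline\kappa$. Lemma \ref{lem:contraction} with $r=\langle x\rangle$ bounds its differential polynomially. The linear bound on $\langle\overline\kappa_t(x)\rangle$ follows from the bi-Lipschitz equivalence with $Y\times N$ and Lemma \ref{lem:dilations}(3).

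If $E$ is not trivial, its center $A$ is connected, of positive dimension and normal in $G$. If the maximal torus of $A$ is nontrivial we divide $G$ by it; this lowers $\dim E$ and does not change $X$. We may thus assume that $A$ is a vector group. Put $G'=G/A$ and $X'=A\backslash X$. By induction $X'$ has a tame contraction $\kappa'$. The projection $q:X\to X'$ is a principal $A$-bundle, so its fibers are affine spaces. By Lemma \ref{lem:distortion} and \eqref{varopoulos}, the quantities $1+|a|$ and $\langle a\rangle$ are comparable for $a\in A$. At the point $go$ the infinitesimal action of $A$ distorts norms by a factor of at most $Ce^{C|g|}$, in either direction. Therefore both the action $A\times X\to X$ and the difference map $X\times_{X'}X\to A$ are tame.

We claim that $q$ has a tame section. Choose a smooth section $\tau_0$ of $q$, a Borel section $s:G'\to G$ with $|s(h)|\leq|h|+1$, and a nonnegative $\chi\in C_c^\infty(X')$ with $\int_{G'}\chi(h^{-1}y)\,dh=1$. The sections $\tau_h(y)=s(h)\tau_0(h^{-1}y)$ are tame on $h\supp\chi$, with constants independent of $h$. Form the fiberwise barycenter
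\[
\tau(y)=\int_{G'}\chi(h^{-1}y)\,\tau_h(y)\,dh.
\]
Near a point where $\chi(h_0^{-1}y)>0$, it is the translate of $\tau_{h_0}(y)$ by the vector $\int\chi(h^{-1}y)(\tau_h(y)-\tau_{h_0}(y))\,dh$. As $\int\|d\chi(h^{-1}y)\|\,dh$ does not depend on $y$, this vector and its differential are bounded by $e^{C\langle y\rangle}$. So $\tau$ is tame, as claimed.

After translating $\tau$ by a fixed element of $A$ we have $\tau(q(o))=o$, and
\[
\kappa_t(x)=\big(t\,(x-\tau(q(x)))\big)\cdot\tau\big(\kappa'_t(q(x))\big)
\]
is a tame contraction of $X$.
\end{proof}

\section{Lower bounds}\label{sect:lower}

The closed invariant forms representing a class $\alpha\in H^k_c(G)$ make up an affine subspace $\mathcal A_\alpha$ of the finite dimensional space $\Omega^k(X)^G$. We shall use twice the following remark: a seminorm on $\Omega^k(X)^G$ which has no zero on $\mathcal A_\alpha$ is bounded below on $\mathcal A_\alpha$ by a positive constant. Indeed, the image of $\mathcal A_\alpha$ modulo the kernel of the seminorm is a closed set not containing zero.

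\subsection{The exponential lower bound}
Suppose that $\alpha$ is not in the image of $\pi^*$. By Lemma \ref{lem:image} the seminorm $\sup\{\|\iota_\zeta\omega\|:\zeta\in\fe,\ \|\zeta\|\leq1\}$ has no zero on $\mathcal A_\alpha$, so it is at least some $b>0$ there. Let $\varphi\in\alpha$. Then $V_{\nu_T}(\varphi)\in\mathcal A_\alpha$, and Lemma \ref{lem:vanest} together with Proposition \ref{prop:cutoff} gives
\[
b\leq C\,F_\varphi(C_0\log T)/T\qquad(T\geq2).
\]
Taking $T=e^{r/C_0}$ we find $F_\varphi(r)\geq e^{r/(2C_0)}$ for all large $r$. In view of Proposition \ref{prop:exponential}, the class $\alpha$ is exponential. This completes the proof of Theorem \ref{intro:main}(1).

\subsection{The polynomial lower bound}
We now need cut-off measures adapted to the whole filtration.

\begin{proposition}\label{prop:adapted}
There are cut-off measures $\mu_r$, $r\geq1$, supported in $B_{Cr}$, such that for every $j\geq0$ and $\xi\in\fg_j$,
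\[
\|\xi\mu_r\|\leq C_j\,r^{-j}\|\xi\|.
\]
\end{proposition}

\begin{proof}
We first work in $\bG$. Let $\eta_r$ be the measure on $N=L/\bK$ given by Lemma \ref{lem:dilations}, and let $\widehat\eta_r$ be its right $\bK$-invariant lift to $L$. By part (3) of that lemma, $\widehat\eta_r$ is supported in a ball of radius $Cr$. For $\xi\in\fl$ write $d\rho(\xi)=\xi_N+\xi_U$, with $\xi_N\in\fn$ and $\xi_U$ tangent to $U$. The vector $\xi_N$ is the image of $\xi$ in $T_o\bX$. Since $\eta_r$ is $U$-invariant,
\[
\|\xi\widehat\eta_r\|=\|\xi_N\eta_r\|\leq Cr^{-j}\|\xi\|\qquad\text{if }\xi_N\in\fn^j,\ j\geq1.
\]
Set $\overline\mu_r=\widehat\eta_r*\pi_*\nu$. By the first formula in \eqref{rules} it satisfies the same estimate. For $\xi\in\fp$ the second formula gives $\|\xi\overline\mu_r\|\leq C\|\xi\|$, because $\Ad(L)$ is bounded on $\fp$. Altogether,
\begin{equation}\label{downstairs}
\|d\pi(\xi)\,\overline\mu_r\|\leq Cr^{-j}\|\xi\|\qquad(\xi\in\fg_j,\ j\geq0).
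\end{equation}

Next we lift to $G$. Choose a Borel section $s:\bG\to G$ with $|s(h)|\leq|h|+1$ and put $\lambda_r=(s_*\widehat\eta_r)*\nu$. This is a smooth probability density supported in $B_{Cr}$, and $\pi_*\lambda_r=\overline\mu_r$. By \eqref{rules} we have the crude bound $\|\xi\lambda_r\|\leq e^{Cr}\|\xi\|$ for all $\xi\in\fg$.

We improve it by averaging over $E$. Any $g\in B_{Cr}$ can be written as $s(\pi g)u$ with $u\in E\cap B_{2Cr+1}$. By \eqref{varopoulos} and \eqref{folner},
\[
\|\delta_g*\theta_T-\delta_{s(\pi g)}*\theta_T\|\leq e^{C'r}/T.
\]
Integrate this against the signed measure $\xi\lambda_r$, whose image in $\bG$ is $d\pi(\xi)\overline\mu_r$. We get
\[
\|\xi(\lambda_r*\theta_T)\|\leq\|d\pi(\xi)\,\overline\mu_r\|+e^{C''r}\|\xi\|/T.
\]
Take $T=e^{(C''+1)r}$. By \eqref{theta} and \eqref{downstairs}, the measure $\lambda_r*\theta_T$ has the required support and satisfies the required estimates. We define $\mu_r$ as its average over left translations by $K$. The estimates persist because the $\fg_j$ are $\Ad(K)$-invariant.
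\end{proof}

\begin{proof}[End of the proof of Theorem \ref{intro:degree}]
By Theorem \ref{intro:main}(1), $w=w(\alpha)$ is finite. Consider the seminorm
\[
\|\omega\|_w=\sup\{|\omega(\xi_1,\dots,\xi_k)| : \xi_i\in\fg_{j_i},\ \|\xi_i\|\leq1,\ j_1+\dots+j_k=w\}.
\]
As the filtration is decreasing, it is positive on every form of weight at least $w$. Hence it is bounded below on $\mathcal A_\alpha$ by some $b>0$. For $\varphi\in\alpha$, Lemma \ref{lem:vanest} and Proposition \ref{prop:adapted} give
\[
b\leq\|V_{\mu_r}(\varphi)\|_w\leq C\,F_\varphi(Cr)\,r^{-w}\qquad(r\geq1).\qedhere
\]
\end{proof}

\section{Cocompact lattices}\label{sect:lattices}

Let $\Gamma\subset G$ be a cocompact lattice. The intersection $\Gamma\cap E$ need not be a lattice in $E$; it is trivial in Example \ref{ex:salem} below. For this reason we first replace $\Gamma$ by the closed cocompact subgroup
\[
H:=\pi^{-1}(\bGa)=\overline{\Gamma E}.
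\]

\begin{lemma}\label{lem:nomizu}
Restriction $H^*_c(H)\to H^*(\Gamma)$ is an isomorphism.
\end{lemma}

\begin{proof}
By Auslander's theorem \cite[Theorem 8.24]{Rag}, the closure of the image of a discrete subgroup modulo a closed connected solvable normal subgroup has solvable identity component. So $H^0$ is solvable. Since $H^0$ is open in $H$ and contains $E$, we have $H=\Gamma H^0$, the group $\Delta=\Gamma\cap H^0$ is a cocompact lattice in $H^0$, and $\Delta E$ is dense in $H^0$.

Let $M\supset E$ be the nilradical of $H^0$. By Mostow's theorem \cite[Corollary 3.5]{Rag}, $\Delta\cap M$ is a lattice in $M$. Then $\Delta M$ is closed, hence equal to $H^0$. As $\Delta$ is countable we conclude that $H^0=M$ is nilpotent.

By the theorems of van Est and Nomizu \cite[Ch.~VII]{Rag}, applied to the quotient of $H^0$ by its maximal torus, $H^*_c(H^0)\to H^*(\Delta)$ is an isomorphism. We conclude by comparing the Hochschild--Serre spectral sequences over the discrete group $H/H^0=\Gamma/\Delta$.
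\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}(2)]
A class in $H^k_c(\bGa)$ is represented by a closed $\bGa$-invariant form on $\bX$, which is bounded by cocompactness. By Proposition \ref{prop:polynomial}, its pull-back to $\Gamma$ is polynomial. In the same way, by Proposition \ref{prop:exponential}, every class in $H^k(\Gamma)$ has a representative of at most exponential growth.

It remains to prove the lower bound. Consider the quotient complex of Fr\'echet spaces
\[
Q^\bullet=\Omega^\bullet(X)^H\big/\,p^*\Omega^\bullet(\bX)^{\bGa}.
\]
An $H$-invariant form is a $K$-equivariant smooth function $g\mapsto\omega_g$ on the compact manifold $H\backslash G=\bGa\backslash\bG$, with values in $\Lambda^\bullet(\fg/\fk)^*$. It comes from $\bX$ exactly when its values are annihilated by $\fe$. Consequently a sequence $\omega_n$ tends to zero in $Q^k$ as soon as $\iota_\zeta\omega_n\to0$ in the $C^\infty$ topology for each $\zeta\in\fe$. The invariant de Rham cohomology of a proper cocompact action of a Lie group is finite dimensional \cite{TYZ}. So $Q^\bullet$ has finite dimensional cohomology, and its differential has closed range.

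Let $\varphi$ represent $\alpha\in H^k(\Gamma)$, and let $\beta\in H^k_c(H)$ be the class restricting to $\alpha$, given by Lemma \ref{lem:nomizu}. Lemma \ref{lem:transfer}, applied to $\Gamma\subset H\subset G$, yields an $H$-invariant cocycle $\widehat\varphi\in C^k(G)$ representing $\beta$. All the forms $\omega_T=V_{\nu_T}(\widehat\varphi)\in\Omega^k(X)^H$ then represent $\beta$. In \eqref{vanest}, differentiation in $g$ along a left-invariant vector field $\xi$ applies $\xi$ to each of the $k+1$ measures in turn. Hence Lemma \ref{lem:transfer} and Proposition \ref{prop:cutoff} give, for every $\ell$,
\[
\|\iota_\zeta\omega_T\|_{C^\ell(H\backslash G)}\leq C_\ell\,\|\zeta\|\,F_\varphi(c\log T)/T\qquad(\zeta\in\fe),
\]
with a constant $c$ that depends neither on $\ell$ nor on $\varphi$.

Suppose that $F_\varphi(r_n)<e^{r_n/(2c)}$ for a sequence $r_n\to\infty$, and put $T_n=e^{r_n/c}$. Then $\omega_{T_n}\to0$ in $Q^k$. By the closed range property, $\beta$ maps to zero in $H^k(Q^\bullet)$. So $\beta$, and with it $\alpha$, is pulled back from $\bGa$. Thus, if $\alpha$ is not pulled back from $\bGa$, every $\varphi\in\alpha$ satisfies $F_\varphi(r)\geq e^{r/(2c)}$ for all large $r$.
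\end{proof}

\section{Applications and examples}\label{sect:applications}

\subsection{Rapid Decay}
\begin{proof}[Proof of Corollary \ref{intro:rd}]
If $G$ has the RD property then $E$ is trivial. By Theorem \ref{intro:main}, all classes of $G$ and of $\Gamma$ are then polynomial. If all classes of $\Gamma$ are polynomial, so are those of $G$, by Lemma \ref{lem:transfer}.

Assume finally that all classes of $G$ are polynomial. Let $n=\dim X$, which we may assume to be positive, and let $\mathrm{vol}$ be an invariant volume form on $X$. An invariant $(n-1)$-form can be written as $\iota_\xi\mathrm{vol}$ with $\xi\in\fg$ fixed by $K$. Its differential is $\pm\operatorname{tr}(\ad\xi)\,\mathrm{vol}$, which vanishes because $G$ is unimodular. So $\mathrm{vol}$ is the only invariant form in its class. Theorem \ref{intro:main} and Lemma \ref{lem:image} now force $\fe\subset\fk$. Then $E$ is a normal torus, hence central, so there is no nonzero contracted vector. Thus $E$ is trivial and $G$ has the RD property.
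\end{proof}

The first implication does not use unimodularity as a separate hypothesis. By Lemma \ref{lem:transfer} it extends to groups with finitely many components, and the representatives can be taken smooth and, after alternation, cyclic. Now the higher Atiyah--Patodi--Singer formula of \cite{PP2} is proved for groups with the RD property and cocycles of polynomial growth. In order to reach all classes, it is assumed there that $G/K$ is nonpositively curved. This curvature assumption, which fails for the Heisenberg groups and for the universal cover of $SL(2,\RR)$, is therefore unnecessary.

\subsection{Polycyclic groups}
\begin{proof}[Proof of Corollary \ref{intro:polycyclic}]
A virtually polycyclic group $\Gamma$ has a subgroup $\Gamma_0$ of finite index which is a cocompact lattice in a simply connected solvable Lie group $G$, with $\Ad(\Gamma_0)$ Zariski dense in $\Ad(G)$; see \cite{BK}. By Mostow's theorem \cite[Ch.~VII]{Rag}, restriction $H^*_c(G)\to H^*(\Gamma_0)$ is then an isomorphism. A nonzero class of $\Gamma$ restricts to a nonzero class of $\Gamma_0$, and so determines a nonzero class of $G$. Restriction and the transfer of Lemma \ref{lem:transfer} turn a representative of any of these three classes into a representative of any other, at the cost of replacing $r$ by $Cr$. Since $G$ is amenable, Theorems \ref{intro:main} and \ref{intro:degree} apply.
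\end{proof}

\begin{example}
Let $G$ be the three dimensional Heisenberg group, with invariant forms $x,y,z$ and $dz=x\wedge y$. Its cohomology in positive degrees is spanned by $x$ and $y$, by $x\wedge z$ and $y\wedge z$, and by $x\wedge y\wedge z$. The nonzero classes of $H^1$, $H^2$ and $H^3$ have exact degree $1$, $3$ and $4$ respectively.
\end{example}

\begin{example}\label{ex:salem}
The polynomial classes of a lattice need not form a rational subspace. Let $A\in SL(4,\ZZ)$ have the irreducible characteristic polynomial $t^4-t^3-t^2-t+1$. Then $\RR^4=P_h\oplus P_e$, where $A$ has positive real eigenvalues $\lambda^{\pm1}\neq1$ on the plane $P_h$ and is a rotation of the plane $P_e$. The group $\Gamma=\ZZ^4\rtimes_A\ZZ$ is a cocompact lattice in a group $G=\RR^4\rtimes\RR$, for which $E=P_h$ and $N=\RR^3$.

The area forms $\omega_h$ and $\omega_e$ of the two planes define classes of $G$ which restrict to a basis of $H^2(\Gamma)$. The class of $\omega_e$ has exact degree $2$. If $a\neq0$, the class of $a\omega_h+b\omega_e$ is nonzero on $E$, so it is exponential. The kernel $P_h$ of $\omega_e$ is not a rational subspace of $\RR^4$. Hence every nonzero rational class in $H^2(\Gamma)$ is exponential, although one irrational line grows quadratically.
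\end{example}

\appendix
\section{On dilations and transfers}

\subsection{Dilations of nilpotent groups}
Let $N$ be a simply connected nilpotent Lie group, identified with its Lie algebra $\fn$, and let $U$ be a compact group of automorphisms of $N$. Write $\fn^j=V_j\oplus\fn^{j+1}$, orthogonally for a $U$-invariant inner product. For $r\geq1$ let $D_r$ be the linear map equal to $r^j$ on $V_j$. Let $h_r$ be the left-invariant metric whose norm at the identity is $\|D_r^{-1}\xi\|$. Fix a smooth radial probability density $\eta$ supported in the unit ball of $\fn$, and put $\eta_r=(D_r)_*\eta$. Both $h_r$ and $\eta_r$ are $U$-invariant.

\begin{lemma}\label{lem:dilations}
The following hold, with constants independent of $r\geq1$.
\begin{enumerate}
\item $\|\xi\eta_r\|\leq C\|D_r^{-1}\xi\|$ for all $\xi\in\fn$.
\item For every $R$, the differential of $(t,z)\mapsto tz$ has bounded $h_r$-norm on the set where $t\in[0,1]$ and $d_{h_r}(1,z)\leq R$.
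\item If $z=\sum z_j$ with $z_j\in V_j$, then $1+d_{h_1}(1,z)$ is comparable to $1+\max_j\|z_j\|^{1/j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bracket $D_r^{-1}[D_rx,D_ry]$ is a polynomial in $1/r$. So the group laws $N_r$ that it defines on $\fn$ form a smooth family over the compact interval $1/r\in[0,1]$. Give $N_r$ the left-invariant metric determined by the fixed inner product. Then $D_r:N_r\to(N,h_r)$ is an isometric isomorphism which commutes with $z\mapsto tz$.

It follows that $\|\xi\eta_r\|$ is the total variation of $(D_r^{-1}\xi)\eta$, computed in $N_r$. This gives (1) by compactness of the family. Next, there is $\epsilon>0$ such that the ball of radius $\epsilon$ in each $N_r$ lies in the Euclidean unit ball. The ball of radius $R$ is a product of boundedly many such balls, so it lies in a compact subset of $\fn$ which is independent of $r$. On this subset all the metrics are uniformly equivalent to the Euclidean one, and (2) follows. Statement (3) is Guivarc'h's estimate \cite{Gui73}.
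\end{proof}

\subsection{Transfer with bounds}
\begin{lemma}\label{lem:transfer}
Let $G$ be a compactly generated Lie group, possibly discrete, and let $\Lambda\subset H\subset G$ be closed subgroups. Assume that $\Lambda$ is cocompact in $G$ and that $\Lambda\backslash H$ has an $H$-invariant probability measure. Let $\beta\in H^k_c(H)$ and let $\varphi$ be a cocycle on $\Lambda$ representing its restriction. Then $\beta$ is represented by a smooth $H$-invariant cocycle $\widehat\varphi\in C^k(G)$ such that
\[
|\widehat\varphi(gg_0,\dots,gg_k)|\leq F_\varphi(Cr)\qquad\text{for all }g\in G,\ g_i\in B_r,\ r\geq1.
\]
The constant $C$ does not depend on $\varphi$.
\end{lemma}

\begin{proof}
Choose a nonnegative $\chi\in C_c^\infty(G)$ with $\int_\Lambda\chi(\lambda^{-1}g)\,d\lambda=1$, and set
\begin{align*}
\widetilde\varphi(g_0,\dots,g_k)&=\int_{\Lambda^{k+1}}\varphi(\lambda_0,\dots,\lambda_k)\prod_{i}\chi(\lambda_i^{-1}g_i)\,d\lambda_i,\\
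\widehat\varphi(g_0,\dots,g_k)&=\int_{\Lambda\backslash H}\widetilde\varphi(hg_0,\dots,hg_k)\,dh.
\end{align*}
The first formula defines a $\Lambda$-equivariant chain map $C^\bullet(\Lambda)\to C^\bullet(G)$ which is the identity on constants. So $\widetilde\varphi$ is cohomologous in $C^\bullet(G)^\Lambda$ to an $H$-invariant representative of $\beta$. The second formula is a chain retraction of $C^\bullet(G)^\Lambda$ onto $C^\bullet(G)^H$. Hence $\widehat\varphi$ represents $\beta$.

It suffices to prove the bound for $\widetilde\varphi$, and by $\Lambda$-invariance we may take $g$ in a fixed compact set. The $\lambda_i$ that contribute then have length at most $r+C$ in $G$. They have length at most $Cr$ in $\Lambda$, because the inclusion of $\Lambda$ in $G$ is a quasi-isometry.
\end{proof}

\end{document}
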